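\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\des}{\operatorname{des}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\CSV}{\mathit{CSV}}
\newcommand{\GK}{\mathit{GK}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Mahonian pairs and symmetric chains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sagan and Savage proved that Foata's fundamental bijection $\phi$ conjugates a map coming from the Greene--Kleitman symmetric chain decomposition into the partition bijection of Corteel, Savage, and Venkatraman. We give a short proof of this theorem from the definitions. A Greene--Kleitman step changes one letter of a word, and a two-line calculation shows that its effect on the image under $\phi$ is to delete one letter and insert another. On a Ferrers diagram, this deletes a column and inserts a row. No run lengths or hook coordinates have to be tracked, and there is no exceptional case. The same argument shows that the partition algorithm is well defined, terminates, and is bijective.
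\end{abstract}

\section{Introduction}

We start with some notation. Words will be elements of $\{1,2\}^*$, with $\ep$ the empty word and exponents indicating repeated letters. Let $|w|_a$ be the number of copies of the letter $a$ in $w$. A {\it descent\/} of $w=a_1\ldots a_n$ is an index $i$ with $a_ia_{i+1}=21$. We write $\des w$ for the number of descents, $\maj w$ for their sum, and $\inv w$ for the number of pairs $i<j$ with $a_i>a_j$.

Sagan and Savage~\cite{ss} call two sets of words $(S,T)$ a {\it Mahonian pair\/} if some bijection $S\to T$ carries $\maj$ to $\inv$. Foata's map $\phi$~\cite{foa} supplies such bijections. Since a binary word traces the boundary of a Ferrers diagram, $\phi$ also turns maps on words into maps on integer partitions. The culminating result of their paper \cite[Theorem 5.5]{ss} is the identity
\begin{equation}\label{main}
\CSV=\phi\circ\GK\circ\phi^{-1}.
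\end{equation}
Here $\CSV$ is the bijection of Corteel, Savage, and Venkatraman~\cite{csv}, in conjugate form, from partitions whose first two parts agree to partitions whose ranks are all negative. The map $\GK$ is built from the symmetric chains of Greene and Kleitman~\cite{gk}. Both are defined in Section~\ref{imp}.

The original proof expresses $\phi$ in terms of the run lengths of a word and follows these lengths through the algorithm. It treats the disappearance of a run as a separate case, and it takes from~\cite{csv} the facts that the algorithm can be carried out and that it stops. The closest later work is by Corteel, Elizalde, and Savage~\cite{ces}. They pass from the run-length formula to a description of $\phi^{-1}$ in hook coordinates, and they identify the Greene--Kleitman step with a rank-changing operation on partitions.

Our proof avoids both systems of coordinates. We will see that if $p$ does not end in a one, then
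\begin{equation}\label{key}
\phi(p\,21\,s)=L\,z\,\mathbf{2}\,1\,R
\qquad\text{and}\qquad
\phi(p\,11\,s)=L\,\mathbf{1}\,z\,1\,R
\end{equation}
for certain words $L,z,R$. The bold two is the column that $\CSV$ deletes, and the bold one is the row that it inserts. No result about $\phi$, $\CSV$, or $\GK$ will be assumed.

The paper is arranged as follows. Section~\ref{ffb} derives~\eqref{key} from the definition of $\phi$. In Section~\ref{bs} we apply it to a single Greene--Kleitman step, obtaining along the way the correspondence between ballot sequences and negative ranks. Section~\ref{imp} proves~\eqref{main}. We end with a comparison to earlier work and a question.

\section{Foata's fundamental bijection}\label{ffb}

Foata's map fixes words of length at most one. To obtain $\phi(va)$ from a nonempty word $w=\phi(v)$, look at the last letter of $w$. If it is at most $a$, cut $w$ after every letter which is at most $a$. Otherwise, cut $w$ after every letter greater than $a$. Move the last letter of each piece to the front of that piece, and then append $a$.

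Let $w^\circ$ denote $w$ with its last letter moved to the front, where $\ep^\circ=\ep$. For a binary word and $a=2$, all the pieces are single letters. For $a=1$, the cuts follow the copies of the last letter $c$ of $w$, so that $w=(u_1c)\cdots(u_nc)$ becomes $(cu_1)\cdots(cu_n)=w^\circ$. Thus
\begin{equation}\label{rot}
\phi(v2)=\phi(v)\,2
\qquad\text{and}\qquad
\phi(v1)=\phi(v)^\circ\,1.
\end{equation}
By induction on length, $\phi$ is a bijection, and $\phi(v)$ is a rearrangement of $v$ with the same last letter. So~\eqref{rot} gives the known rules (see~\cite{fh} and \cite[Lemma 2.1]{ss})
\begin{equation}\label{rules}
\phi(v2)=\phi(v)\,2,\qquad
\phi(v21)=2\,\phi(v)\,1,\qquad
\phi(u1)=1\,\phi(u),
\end{equation}
where $v$ is arbitrary and $u$ does not end in a two. These rules only add letters at the two ends of the image, which is the content of our one lemma.

\begin{lem}\label{frame}
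For every word $s$ there are words $L,R$ with $|L|_2=|R|_1=\des s$ such that
$$
\phi(us)=L\,\phi(u)\,R
$$
for all $u$ not ending in a two.
\end{lem}
\begin{proof}
Cut $s$ into blocks, namely its factors $21$ and the remaining single letters. A block $1$ is never preceded by a two in $us$. So by~\eqref{rules}, appending a block $2$, $21$, or $1$ acts on the image by $w\mapsto w2$, $w\mapsto 2w1$, or $w\mapsto 1w$, respectively. Only the middle operation puts a two on the left or a one on the right, and it is used $\des s$ times.
\end{proof}

We now bring in partitions $\la=(\la_1,\la_2,\ldots)$, padded with zeros as needed. Write $|\la|$ for the sum of the parts, $\la'$ for the conjugate, and $d(\la)$ for the side of the Durfee square. The {\it ranks\/} of $\la$ are $r_k(\la)=\la_k-\la'_k$ for $1\le k\le d(\la)$. Let $r(\la)$ be the largest rank and $i(\la)$ the largest index at which it occurs. For the empty partition, put $r(\emptyset)=-1$.

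Reading ones as north steps and twos as east steps, a word $w$ traces the southeast boundary of a partition $\la(w)$. Explicitly,
\begin{itemize}
\item row $k$ has length equal to the number of twos preceding the $k$th one from the right;
\item column $k$ has length equal to the number of ones following the $k$th two from the left.
\end{itemize}
Deleting or inserting a one therefore deletes or inserts the corresponding row, possibly of length zero. The same holds for twos and columns. We abbreviate
$$
\La(v)=\la(\phi(v)).
$$
Finally, the {\it height\/} of a word $w$ is $|w|_2-|w|_1$. The height of a descent is that of the prefix ending with its two.

\begin{prop}\label{local}
Let $\la=\La(v)$. Then $d(\la)=\des v$. Suppose further that $v=p\,21\,s$, where the displayed descent is the $k$th from the right.
\begin{enumerate}
\item[{\rm(i)}] This descent has height $r_k(\la)+1$.
\item[{\rm(ii)}] If $p$ does not end in a one, then $\La(p\,11\,s)$ is obtained from $\la$ by deleting a column of length $k$ and then inserting a row of length $k-1$.
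\end{enumerate}
\end{prop}
\begin{proof}
Build $\phi(v)$ from $\ep$ by the three operations in the proof of Lemma~\ref{frame}. Passing from $w$ to $w2$ or $1w$ does not change the partition. Passing to $2w1$ wraps a new outer hook around it, raising $d$ by one. Hence $d(\la)=\des v$.

(i) Take $L,R$ for $s$ as in the lemma, so that $|L|_2=|R|_1=k-1$ and
$$
\phi(v)=L\,2\,\phi(p)\,1\,R.
$$
The displayed one and two give row $k$ and column $k$. Thus $\la_k=k+|p|_2$ and $\la_k'=k+|p|_1$, and so $r_k(\la)$ is the height of $p$.

(ii) Let $z=\phi(p)^\circ$, so that $\phi(p1)=z1$. As $\phi(p)$ does not end in a one, we have $2\phi(p)=z2$. Therefore
\begin{align*}
\phi(p\,21\,s)&=L\,2\,\phi(p)\,1\,R=L\,z\,\mathbf{2}\,1\,R,\\
\phi(p\,11\,s)&=L\,1\,\phi(p1)\,R=L\,\mathbf{1}\,z\,1\,R.
\end{align*}
The bold two is followed by $k$ ones, and the bold one is preceded by $k-1$ twos.
\end{proof}

The proof of (i) also shows that the hook of $\la$ at $(k,k)$ has $|p|_1+|p|_2+1$ boxes, which is the position of the descent. Summing over $k$ recovers Foata's equality $\maj v=|\La(v)|=\inv\phi(v)$.

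\section{Ballot sequences}\label{bs}

A {\it ballot sequence\/} is a word with no prefix of positive height. Following~\cite{gk}, pair the ones and twos of any word $v$ as left and right parentheses, respectively. This gives a unique factorization
$$
v=y_0\,c_1\,y_1\,c_2\cdots c_n\,y_n
$$
in which each $y_j$ is completely paired within itself and the unpaired letters spell $c_1\ldots c_n=2^a1^b$. We say that $v$ has {\it type\/} $(a,b)$. Each $y_j$ is a ballot sequence of height zero. So the greatest height of a prefix of $v$ is $a$, and when $a>0$ it is first attained at $c_a$. In particular, the ballot sequences are the words with $a=0$.

For $a>0$, the {\it Greene--Kleitman step\/} $\ga$ changes the rightmost unpaired two, $c_a$, to a one. The $y_j$ are unaffected, so $\ga$ is a bijection from words of type $(a,b)$ to words of type $(a-1,b+1)$.

\begin{prop}\label{step}
Suppose that $v$ has $a>0$ unpaired twos, none of which is its last letter, and let $\la=\La(v)$. Then $r(\la)=a-1$. Furthermore, $\La(\ga(v))$ is obtained from $\la$ by deleting a column of length $i(\la)$ and then inserting a row of length $i(\la)-1$.
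\end{prop}
\begin{proof}
The greatest height is first attained at $c_a$, so this letter is not followed by a two and not preceded by a one. Hence $v=p\,21\,s$ and $\ga(v)=p\,11\,s$, where $p$ does not end in a one. The displayed descent has height $a$ and is the leftmost of the highest descents. By Proposition~\ref{local}(i), we have $r(\la)=a-1$ and this descent is number $i(\la)$ from the right. Now apply Proposition~\ref{local}(ii).
\end{proof}

\begin{cor}\label{ballot}
Suppose that $v$ ends in a one or that $|v|_1\ge|v|_2$. Then $v$ is a ballot sequence if and only if every rank of $\La(v)$ is negative.
\end{cor}
\begin{proof}
The descents of a ballot sequence have height at most zero, so its ranks are negative by Proposition~\ref{local}(i). Either hypothesis prevents $v$ from ending in an unpaired two. So if $v$ is not a ballot sequence, then Proposition~\ref{step} gives $r(\La(v))\ge0$.
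\end{proof}

Taking $v$ to be a rearrangement of $1^n2^n$ gives the Catalan pair of \cite[Theorem 3.1]{ss}.

\section{Infinite Mahonian pairs}\label{imp}

Let $P$ be the set of all partitions, and define
$$
D_0=\{\la\in P\ :\ \la_1=\la_2\},\qquad
R_{\le-1}=\{\la\in P\ :\ r(\la)\le-1\}.
$$
We identify a nonempty partition with its unique boundary word that begins with a two and ends with a one, and we identify $\emptyset$ with $\ep$. Let $W_u$ consist of $\ep$ together with all words ending in $u$, and let $B_{21}$ be the set of ballot sequences in $W_{21}$. The three pairs of \cite[Theorem 5.3]{ss} now follow quickly.

\begin{prop}\label{sets}
The map $\phi$ restricts to bijections
$$
W_{21}\to P,\qquad W_{121}\to D_0,\qquad B_{21}\to R_{\le-1}.
$$
\end{prop}
\begin{proof}
The first is clear from $\phi(y21)=2\phi(y)1$. The partition $2\phi(y)1$ lies in $D_0$ exactly when $\phi(y)$, or equivalently $y$, ends in a one. This gives the second. The third is Corollary~\ref{ballot}.
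\end{proof}

We can now define the two maps in~\eqref{main}. To compute $\CSV(\la)$ for $\la\in D_0$, repeat the following pass for as long as $r(\la)\ge0$. With $i=i(\la)$ computed at the start of the pass,
\begin{enumerate}
\item[(a)] delete a column of length $i$;
\item[(b)] insert a row of length $i-1$;
\item[(c)] add one box to the first row.
\end{enumerate}
The output is the partition at which this process stops. For the second map, let $\GK(\ep)=\ep$ and
$$
\GK(x\,121)=\ga^t(x)\,1\,2^{t+1}\,1,
$$
where $t$ is the number of unpaired twos in $x$, or equivalently in $x121$.

\begin{thm}[Sagan and Savage]\label{thm}
The algorithm for $\CSV$ can be carried out on every $\la\in D_0$, it terminates, and
$$
\CSV=\phi\circ\GK\circ\phi^{-1}.
$$
Moreover, $\GK:W_{121}\to B_{21}$ and $\CSV:D_0\to R_{\le-1}$ are bijections.
\end{thm}
\begin{proof}
Both sides fix $\emptyset$. For any other $\la\in D_0$, Proposition~\ref{sets} lets us write $\phi^{-1}(\la)=x121$. Let $x$ have type $(t,b)$ and, as in~\cite{ss}, consider the words
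$$
v_j=\ga^j(x)\,1\,2^{j+1}\,1\qquad(0\le j\le t).
$$
They run from $v_0=\phi^{-1}(\la)$ to $v_t=\GK(v_0)$. Since $\ga^j(x)$ has type $(t-j,b+j)$, all the letters of the factor $2^{j+1}$ are paired. So the unpaired twos of $v_j$ are the $t-j$ unpaired twos of $\ga^j(x)$.

Suppose that the algorithm has reached $\La(v_j)$ with $j<t$. By Proposition~\ref{step}, the largest rank is $t-j-1\ge0$, so a pass is made. By the same proposition, moves (a) and (b) are possible and produce $\La(\ga(v_j))$. Writing $\ga(v_j)=y21$, we have $v_{j+1}=y221$. The images of these words are $2\phi(y)1$ and $2\phi(y)21$, whose partitions differ by one box in the first row. So move (c) produces $\La(v_{j+1})$. After $t$ passes we reach $\La(v_t)$. Here the algorithm stops, by Corollary~\ref{ballot}, because $v_t$ is a ballot sequence. This proves the identity.

It remains to check bijectivity. Every nonempty element of $B_{21}$ has a unique expression $y\,1\,2^{t+1}\,1$ with $t\ge0$. A word of this form is a ballot sequence exactly when $y$ has type $(0,c)$ with $c\ge t$. This says that $y=\ga^t(x)$ for an $x$, necessarily unique, with $t$ unpaired twos. Thus $\GK$ is a bijection, and by Proposition~\ref{sets} so is $\CSV$.
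\end{proof}

To illustrate, take $\la=(4,4,3)$, for which $x=2122$ and $t=2$. The letter about to be changed is underlined.
$$
\begin{array}{c|l|l|l|l|c}
j&v_j&\phi(v_j)&\La(v_j)&\text{ranks}&i\\ \hline
0&212\underline{2}121&2221211&(4,4,3)&1,\,1,\,0&2\\
1&\underline{2}1211221&21221121&(4,3,3,1)&0,\,0,\,0&3\\
2&112112221&212111221&(4,2,2,2,1)&-1,\,-2&
\end{array}
$$
In the first pass $L=2$, $z=221$, and $R=1$. In the second $L=212$, $z=\ep$, and $R=121$. The Durfee square shrinks during the second pass, but equation~\eqref{key} covers both passes alike.

Each pass preserves $|\la|$. After conjugating, Theorem~\ref{thm} therefore gives the result of Andrews~\cite{and} and Erd\H{o}s and Richmond~\cite{er} that the partitions of $n$ with all ranks positive are as numerous as those with no part equal to one.

\section{The past and an open problem}

\subsection{Earlier proofs}

Several of our ingredients are known. Lemma~\ref{frame} merely iterates the rules~\eqref{rules}, and it can also be read off from the run-length formula \cite[Proposition 2.2]{ss}. The relations between descents, the Durfee square, and ranks appear in~\cite{ss} and \cite[Section 3]{ces}. The relation between descent positions and hooks was found, for a closely related map, by Barnabei, Bonetti, Elizalde, and Silimbani~\cite{bbes}. The plan of comparing the two algorithms one pass at a time comes from~\cite{ss}. The use of an extreme point of a lattice path to locate the Greene--Kleitman step, and the correspondence in Proposition~\ref{step}, should be credited to~\cite{ss,ces}.

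What we contribute is the proof of that correspondence through~\eqref{key}. In run lengths or hook coordinates, the number of coordinates drops when the Durfee square shrinks, and one has to translate changes of coordinates back into rows and columns. In~\eqref{key} the row and the column are single letters, and the shrinking case is just $z=\ep$. The same factorization yields the ranks, so the explicit formula for $\phi$ and the matching of exponents in \cite[Section 3]{ces} are not needed either. Our comparison with~\cite{ces} concerns this groundwork; we have not made a line-by-line comparison with its later sections, which treat further bijections.

\subsection{Larger alphabets}

Lemma~\ref{frame} is special to two letters. For instance, $\phi(231)=231$ is not a factor of $\phi(2312)=2132$. On the other hand, the Greene--Kleitman step makes sense for any two consecutive letters of a larger alphabet.

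\begin{question}
Is there an analogue of~\eqref{key} describing the effect of such a step on $\phi(v)$ for $v\in\{1,\ldots,m\}^*$?
\end{question}

\end{document}
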